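\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cs}{\bm{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dBL}{d_{\operatorname{BL}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
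\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Marchenko-Pastur laws for smoothed periodograms under a Lindeberg condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(\theta)$ be the Daniell smoothed periodogram of $n$ observations of a
$d$-dimensional time series, with bandwidth $m\asymp d$. We prove that its
eigenvalues obey the Marchenko-Pastur law whenever $m\to\infty$, $m/n\to0$, the
functional dependence coefficients are summable, and the Euclidean norms of the
observations satisfy Lindeberg's condition. The process may be nonlinear, its
components may depend on each other arbitrarily, and no moment beyond the second is
needed. The convergence is uniform in $\theta$ if $d\gg\log n$. For non-degenerate
processes with $2+\gamma$ moments and polynomially decaying dependence, it is
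uniform if and only if $d\gg\sqrt{\log n}$.

For linear processes we obtain almost sure convergence and show that Lindeberg's
condition is also necessary. The previous result for non-Gaussian data required a
linear process, innovations with independent components and moments of all orders,
and $d\asymp n^\alpha$ with $\alpha>\frac12$.
\end{abstract}

\section{Introduction}
The spectral density matrix $F(\theta)$ of a stationary time series is usually
estimated by averaging the periodogram over $2m+1$ neighboring Fourier frequencies
(\cite{Brillinger}). If the dimension $d$ is comparable to $m$, this average
$S(\theta)$ is inconsistent. One then expects its eigenvalues to be related to
those of $F(\theta)$ through the Marchenko-Pastur law (\cite{MP}), as for a sample
covariance matrix of $2m+1$ independent observations.

This was proved in \cite{LR} for Gaussian series with independent components, and by
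Deitmar \cite{Deitmar} for linear processes with general coefficient matrices and
$d\asymp m\asymp n^\alpha$. Outside the Gaussian case, the theorem of
\cite{Deitmar} needs $\alpha>\frac12$, innovations with independent components and
moments of all orders, and a decay rate of the coefficients that becomes more
demanding as $\alpha$ approaches $\frac12$ or $1$. Weakening these requirements is
left open there.

We remove these requirements, and we also remove the linear structure. What
remains, apart from short memory, is Lindeberg's condition for the norms $|X_t|$.
For non-degenerate linear processes this condition is equivalent to the
Marchenko-Pastur law. We also determine how fast $d$ must grow for the law to hold
at all frequencies simultaneously.

\subsection{Model and notation}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$, $\|\cdot\|_F$,
$\|\cdot\|_1$ for the operator, Frobenius and nuclear norms. Let $M=2m+1\le n$ and
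$\theta_r=2\pi r/n$. For a sequence $x=(x_t)$ in $\R^d$ define the $(d\times M)$
matrix
\begin{equation}\label{eq:B}
B_r(x)\coloneqq\frac1{\sqrt n}\sum_{t=0}^{n-1}e^{-it\theta_r}x_tv_t^*\ ,\qquad
v_t\coloneqq\frac1{\sqrt M}\big(e^{it\theta_j}\big)_{|j|\le m}\in\C^M\ .
\end{equation}
The vectors $v_t$, $t\in\Z$, have norm one, and
$\sum_{t=0}^{n-1}v_tv_t^*=\frac nM\Id_M$. The columns of $\sqrt M B_r(x)$ are the
discrete Fourier transforms $n^{-1/2}\sum_{t<n}e^{-it\theta_{r+j}}x_t$, $|j|\le m$.
The Daniell smoothed periodogram of $X_0,\dots,X_{n-1}$ and the spectral density
matrix are
\[
S(\theta)\coloneqq B_r(X)B_r(X)^*\ ,\qquad
F(\theta)\coloneqq\sum_{\tau\in\Z}e^{i\tau\theta}\,\E[X_0X_\tau^\top]\ ,
\]
where $r=\lfloor\frac{n\theta}{2\pi}+\frac12\rfloor \bmod n$.

\begin{assumption}[Causal process]\label{as:causal}
The process $(X_t)_{t\in\Z}$ in $\R^d$ is centered and covariance stationary, and
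$X_t=g_t(\eta_t,\eta_{t-1},\dots)$ for measurable maps $g_t$ and independent random
elements $(\eta_t)_{t\in\Z}$.
\end{assumption}

Let $X^{[s]}$ be the process obtained by replacing $\eta_s$ with an independent copy
$\eta_s'$. We use the functional dependence coefficients of Wu \cite{Wu}, normalized
by the dimension:
\[
\delta_k\coloneqq\sup_{t\in\Z}\Big(\frac1d\,\E\big|X_t-X_t^{[t-k]}\big|^2\Big)^{1/2}\ ,
\qquad k\ge0\ .
\]

\begin{remark}[Asymptotics in $n$]
The numbers $d$ and $m$, the innovations and the maps $g_t$ may all depend on $n$.
Limits are taken as $n\to\infty$. The constant $\cK\ge1$ does not depend on $n$, and
$C$ denotes constants that depend only on $\cK$. Almost sure statements hold for
every joint realization of the processes belonging to different $n$.
\end{remark}

The empirical spectral distribution (ESD) of a Hermitian matrix $A$ is denoted by
$\hat\mu_A$. Weak convergence is metrized by
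$\dBL(\mu,\nu)=\sup_f|\int f\,d(\mu-\nu)|$, where $f$ runs over the $1$-Lipschitz
functions bounded by one. Lidskii's inequality gives
$\dBL(\hat\mu_A,\hat\mu_{A'})\le\frac1d\|A-A'\|_1$ for Hermitian $(d\times d)$
matrices. Hence
\begin{equation}\label{eq:Lidskii}
\dBL(\hat\mu_{BB^*},\hat\mu_{B'B'^*})\le\frac1d\|B-B'\|_F\big(\|B\|_F+\|B'\|_F\big)\ .
\end{equation}

\subsection{Marchenko-Pastur law}
We use the classical theorem in the following form. It is proved in
\cite{Silverstein} for identically distributed entries. For entries with different
distributions see Theorem 4.1 of \cite{BS} or Theorem 1.1 of \cite{BZ}.

\begin{lemma}[Marchenko-Pastur theorem]\label{lem:MP}
For $c>0$ and a probability measure $H$ on $[0,\infty)$ there is a unique
probability measure $\nu_{c,H}$ on $[0,\infty)$ whose Stieltjes transform $\cs$
satisfies
\[
\cs(z)=\int\frac{dH(\lambda)}{\lambda(1-c-cz\cs(z))-z}\quad\text{and}\quad
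\Im\Big(c\,\cs(z)-\frac{1-c}z\Big)>0\quad\text{whenever }\Im z>0\ .
\]
Let $d,M\to\infty$ with $d/M\to c$, and let $T\succeq0$ be deterministic
$(d\times d)$ matrices with $\hat\mu_T\Rightarrow H$. Let the $(d\times M)$ matrix
$Z$ have independent entries, each real or circular complex standard normal. Then
the ESD of $\frac1MT^{1/2}ZZ^*T^{1/2}$ converges weakly to $\nu_{c,H}$ in
probability.
\end{lemma}

\begin{lemma}[Stability of the limit]\label{lem:stab}
The map $(c,H)\mapsto\nu_{c,H}$ is weakly continuous, and $\nu_{c,H}\ne\delta_0$ if
$H\neq\delta_0$ (the Dirac mass at zero). For $(d\times d)$ matrices $T,T'\succeq0$,
the mean of $\nu_{c,\hat\mu_T}$ is at most $\frac1d\tr T$, and
$\dBL(\nu_{c,\hat\mu_T},\nu_{c,\hat\mu_{T'}})\le\frac1d\|T-T'\|_1$.
\end{lemma}

This lemma and all later ones are proved in the appendix. The quantity to be
studied is
\[
\cD_n(\theta)\coloneqq\dBL\big(\hat\mu_{S(\theta)},\nu_n(\theta)\big)\ ,\qquad
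\nu_n(\theta)\coloneqq\nu_{d/M,\,\hat\mu_{F(\theta)}}\ .
\]

\subsection{Linear structure and dependent components}
The papers \cite{LR,LRV} obtain rates and central limit theorems for linear spectral
statistics of Gaussian series with independent components. We do not pursue such
second order questions. The results of \cite{LAP} concern linear processes with
simultaneously diagonalizable coefficients and $d\asymp n$. The recent paper
\cite{Deitmar2} dispenses with simultaneous diagonalizability for finite sums
$\sum_kA_k\bm XB_k$. It assumes that $\bm X$ has independent entries with bounded
sixth moments, and its limit theorem also concerns $d\asymp n$. All these models,
like that of \cite{Deitmar}, are linear images of independent scalar variables.

For sample covariance matrices, some restriction on the dependence between
components is unavoidable: the Marchenko-Pastur law forces $|X_t|^2/d$ to
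concentrate (\cite{Yaskov}), and it fails for elliptical data (\cite{ElKaroui}).
Smoothed periodograms need no such restriction. By \eqref{eq:B}, $B_r(X)$ is a sum
of $n$ matrices of rank one whose norms are of order $\sqrt{d/n}\to0$. Its singular
values are therefore governed by the covariance structure alone.

This is a case of the universality of sums of small random matrices, developed in
\cite{BvH} for independent summands and in \cite{VWS} for bounded summands driven
by a $\psi$-mixing Markov chain. We do not use these results, but several of our
tools are borrowed. Lindeberg replacement for resolvents comes from
\cite{Chatterjee}, and its combination with blocking from \cite{BMP,MerPel}. The
smooth maximum is used as in \cite{CCK}, and martingale decompositions of Fourier
transforms as in \cite{PW}. The Wishart-type comparison matrix is essentially that
of \cite{Deitmar}.

\section{Main results}

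\begin{assumption}\label{as:main}\
\begin{itemize}
\item[A1)] \textit{Dimension and bandwidth:} $m\to\infty$, $m/n\to0$ and
$\cK^{-1}\le d/M\le\cK$.
\item[A2)] \textit{Short memory:} $\sum_{k\ge0}\delta_k\le\cK$ and
$\lim_{K\to\infty}\sup_n\sum_{k\ge K}\delta_k=0$.
\item[A3)] \textit{Lindeberg condition:} For every $\varepsilon>0$,
\[
\frac1{nd}\sum_{t=0}^{n-1}\E\big[|X_t|^2\,\ind_{|X_t|>\varepsilon\sqrt n}\big]\to0\ .
\]
\item[A4)] \textit{Polynomial rates (only for the exact threshold):} There is a
$\gamma\in(0,1]$ such that $\E|X_t|^{2+\gamma}\le\cK d^{1+\gamma/2}$ and
$\sum_{k\ge K}\delta_k\le\cK K^{-\gamma}$ for all $n$, $t$ and $K\ge1$.
\end{itemize}
\end{assumption}

\begin{remark}[Discussion of assumptions]\label{rem:assump}
Since $d/n\to0$, condition (A3) holds if the variables $|X_t|^2/d$ are uniformly
integrable. This is the case if the squares of the individual components are
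uniformly integrable, whatever their joint law. Condition (A2) bounds
$\frac1d\tr F(\theta)$ but not $\|F(\theta)\|$, so strong factors are allowed.

For a linear process $X_t=\sum_k\Psi_k\eta_{t-k}$ with isotropic innovations one has
$\delta_k=\sqrt{2/d}\,\|\Psi_k\|_F$. For a nonlinear autoregression
$X_t=R(X_{t-1},\eta_t)$ with i.i.d.\ innovations and
$\E|R(x,\eta_0)-R(x',\eta_0)|^2\le\rho^2|x-x'|^2$ one has $\delta_k\le\rho^k\delta_0$.
The assumptions also cover multivariate $t$ white noise with any fixed number of
degrees of freedom greater than two. The sample covariance matrix of such data does
not obey the Marchenko-Pastur law.
\end{remark}

\begin{theorem}[Marchenko-Pastur law for causal processes]\label{thm:main}
Suppose Assumption \ref{as:causal} and (A1)--(A3) hold.
\begin{itemize}
\item[a)] We have $\sup_\theta\E[\cD_n(\theta)]\to0$.
\item[b)] If $d/\log n\to\infty$, then
\begin{equation}\label{eq:uniform}
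\E\Big[\sup_{\theta\in[0,2\pi)}\cD_n(\theta)\Big]\to0\ .
\end{equation}
\item[c)] If (A4) holds, then $d/\sqrt{\log n}\to\infty$ suffices for
\eqref{eq:uniform}.
\item[d)] If (A4) holds and $F(\theta)\succeq\cK^{-1}\Id_d$ for all $\theta$, then
$d/\sqrt{\log n}\to\infty$ is also necessary for \eqref{eq:uniform}.
\end{itemize}
\end{theorem}

\begin{theorem}[Characterization for linear processes]\label{thm:linear}
Let $X_t=\sum_{k\ge0}\Psi_k\eta_{t-k}$ with real $(d\times d)$ matrices satisfying
$\sum_k(1+k)\|\Psi_k\|\le\cK$, and with independent centered vectors $\eta_t$ such
that $\E[\eta_t\eta_t^\top]=\Id_d$. Suppose (A1) holds, $m/\log n\to\infty$ and
$m\le n/(\log n)^3$ for large $n$. Fix $\theta_\star\in[0,2\pi)$ and consider the
following statements.
\begin{itemize}
\item[i)] The innovations $(\eta_t)$ satisfy the Lindeberg condition (A3).
\item[ii)] $\sup_\theta\cD_n(\theta)\to0$ almost surely.
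\item[iii)] $\cD_n(\theta_\star)\to0$ in probability.
\end{itemize}
Then (i) implies (ii). If $F(\theta_\star)\succeq\cK^{-1}\Id_d$, all three statements
are equivalent.
\end{theorem}

\begin{remark}[Relation to the earlier theorem]
Suppose $d/M\to c$ and $\hat\mu_{F(\theta)}\Rightarrow H_\infty(\theta)$ for every
$\theta$. By Lemma \ref{lem:stab}, statement (ii) implies that almost surely
$\hat\mu_{S(\theta)}\Rightarrow\nu_{c,H_\infty(\theta)}$ for all $\theta$. This is
the conclusion of the main theorem of \cite{Deitmar}, where the ratio is written as
$d/m$ in the assumptions and as $d/2m$ in the proof. By Remark \ref{rem:assump},
that conclusion now holds for every $\alpha\in(0,1)$ as soon as the components of
the innovations share a fixed distribution with mean zero and variance one, or more
generally have uniformly integrable squares. The components only need to be
uncorrelated.
\end{remark}

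After averaging over frequencies, the summability in (A2) can be dropped.

\begin{corollary}[Long memory]\label{cor:long}
Suppose Assumption \ref{as:causal} holds with i.i.d.\ innovations and $g_t=g$.
Assume (A1), (A3), $\sum_k\delta_k^2\le\cK^2$ and
$\lim_{K\to\infty}\sup_n\sum_{k\ge K}\delta_k^2=0$. Then the matrices
$\E[X_0X_\tau^\top]$ are the Fourier coefficients of an integrable spectral density
$F$, and $\int_0^{2\pi}\E[\cD_n(\theta)]\,d\theta\to0$.
\end{corollary}

The proofs rest on a non-asymptotic comparison with a Gaussian model. Let
$(\xi_t)_{t\in\Z}$ be i.i.d.\ standard normal vectors in $\R^d$. For $y\in(0,1]$ and
$A\in\C^{d\times M}$ put
\[
\tilde B_r\coloneqq F(\theta_r)^{1/2}B_r(\xi)\ ,\qquad
f_y(x)\coloneqq\frac1{1+yx}\ ,\qquad
\phi_y(A)\coloneqq\int f_y\,d\hat\mu_{AA^*}\ .
\]
With $\chi(x)\coloneqq x^3/(1+x)$ define
\begin{gather*}
\cL_n(X)\coloneqq\frac1d\sum_{t=0}^{n-1}\E\chi\Big(\frac{|X_t|}{\sqrt n}\Big)\ ,\qquad
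\omega(x)\coloneqq\sum_{k\ge0}\delta_k\min(1,kx)^{1/2}\ ,\\
\rho_n\coloneqq\omega\Big(\frac{2\pi m}n+\frac1{\sqrt n}\Big)+\frac1{\sqrt n}\ .
\end{gather*}

\begin{theorem}[Gaussian comparison]\label{thm:comp}
Suppose Assumption \ref{as:causal} holds and $\sum_k\delta_k\le\cK$. Let
$\emptyset\ne\cR\subset\{0,\dots,n-1\}$ and $\Lambda=\log(4\#\cR)$. For all
$y\in(0,1]$, real numbers $(a_r)_{r\in\cR}$, $\beta\ge1$ and
$\ell\in\{1,\dots,n\}$,
\begin{multline*}
\Big|\E\max_{r\in\cR}|\phi_y(B_r(X))-a_r|-\E\max_{r\in\cR}|\phi_y(\tilde B_r)-a_r|\Big|\\
\le C\Big(\frac\Lambda\beta+\sqrt\Lambda\big(\omega(1/\ell)+\sqrt{\rho_n}\big)
+\beta^2\ell^2\big(\cL_n(X)+\sqrt{d/n}\big)\Big)\ .
\end{multline*}
\end{theorem}

\begin{remark}[Application of the comparison]\label{rem:chi}
The function $\chi$ is convex and increasing on $[0,\infty)$. It satisfies
$\frac12\min(x^2,x^3)\le\chi(x)\le\min(x^2,x^3)$ and
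$\chi(\lambda x)\le\lambda^3\chi(x)$ for $\lambda\ge1$. Splitting the expectation at
$|X_t|=\varepsilon\sqrt n$ shows that, if $\E|X_t|^2\le Cd$, then (A3) is equivalent
to $\cL_n(X)\to0$. Moreover, for all $K\ge1$,
\begin{equation}\label{eq:omega}
\omega(x)\le\cK\sqrt{Kx}+\sum_{k\ge K}\delta_k\ .
\end{equation}
Thus (A2) gives $\sup_n\omega(x)\to0$ as $x\to0$, and with (A1) also $\rho_n\to0$.
\end{remark}

\section{Proof of Theorem \ref{thm:comp}}
We need four lemmas. The first is the reason why no bound on the operator norm of
$B_r(X)$ is required.

\begin{lemma}[Test functions]\label{lem:test}
For $y\in(0,1]$, $A,\Delta\in\C^{d\times M}$, $s\in\R$ and $k\ge1$,
\[
\Big|\frac{\partial^k}{\partial s^k}\phi_y(A+s\Delta)\Big|\le\frac{k!}d\|\Delta\|_1^k\ ,
\qquad|\phi_y(A+\Delta)-\phi_y(A)|\le\frac{2\operatorname{rank}\Delta}d\ .
\]
In particular,
$|\phi_y(A+\Delta)-\phi_y(A)|\le\|\Delta\|_1/d\le\|\Delta\|_F/\sqrt d$.
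\end{lemma}

Part (a) of the next lemma is a standard consequence of the smoothness of $\ell^q$
(cf.\ \cite{Pinelis}), and (c) is due to Bercu and Touati \cite{BT}.

\begin{lemma}[Maximal inequalities]\label{lem:max}
Let $\cR$ be finite and nonempty, and let $\Lambda=\log(4\#\cR)$.
\begin{itemize}
\item[a)] If $(D_{r,j})_{j\ge1}$, $r\in\cR$, are square summable martingale
differences for a common filtration, with values in a Euclidean space, then
\[
\E\max_r\Big|\sum_jD_{r,j}\Big|^2\le2e\Lambda\sum_j\E\max_r|D_{r,j}|^2\ .
\]
\item[b)] Centered Gaussian vectors $N_r$ satisfy
$\E\max_r|N_r|\le C\sqrt\Lambda\max_r(\E|N_r|^2)^{1/2}$.
\item[c)] Let $(D_j)$ be real square summable martingale differences for a
filtration $(\mathcal F_j)$, and let
$\mathcal V\ge\sum_j(D_j^2+\E[D_j^2|\mathcal F_{j-1}])$. Then, for $x,v>0$,
\[
\bP\Big(\Big|\sum_jD_j\Big|\ge x,\ \mathcal V\le v\Big)\le2e^{-x^2/(2v)}\ .
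\]
\end{itemize}
\end{lemma}

Let $\cG_s=\sigma(\eta_u:u\ge s)$ and
$Q_{t,k}=\E[X_t|\cG_{t-k}]-\E[X_t|\cG_{t-k+1}]$.

\begin{lemma}[Martingale decomposition]\label{lem:dec}
Under Assumption \ref{as:causal} we have $X_t=\sum_{k\ge0}Q_{t,k}$ in $L^2$,
$\E|Q_{t,k}|^2\le d\delta_k^2$, and
$\E[X_0X_\tau^\top]=\sum_k\E[Q_{0,k}Q_{\tau,k+\tau}^\top]$ for $\tau\ge0$. If
$\sum_k\delta_k\le\cK$, then
\[
\E|X_t|^2\le d\cK^2\ ,\qquad\tr F(\theta)\le d\cK^2\ ,\qquad
\|F(\theta)-F(\theta')\|_1\le4d\cK\,\omega(|\theta-\theta'|)\ .
\]
\end{lemma}

\begin{lemma}[Freezing a transfer function]\label{lem:freeze}
Let $(\zeta_t)$ be centered with
$\E[\zeta_s\zeta_t^\top]=\ind_{s=t}\Id_d$. Let $(\Psi_k)_{k\in\Z}$ be real square
summable matrices, $Y_t=\sum_k\Psi_k\zeta_{t-k}$ and
$G(\theta)=\sum_k\Psi_ke^{-ik\theta}$. Suppose that
$\|G(\theta_r+u)-G_\star\|_F^2\le d\,w(|u|)$ for all $u$, for a matrix $G_\star$ and a
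bounded nondecreasing function $w$. Then
\[
\E\|B_r(Y)-G_\star B_r(\zeta)\|_F^2
\le d\Big(w\Big(\frac{2\pi m}n+\frac1{\sqrt n}\Big)+\frac\pi{\sqrt n}\sup w\Big)\ .
\]
\end{lemma}

We turn to the proof of the theorem. For a tuple $\bm A=(A_r)_{r\in\cR}$ let
$\cM(\bm A)=\max_r|\phi_y(A_r)-a_r|$, and write $\bm B(x)=(B_r(x))_{r\in\cR}$. By
Lemma \ref{lem:test},
\begin{equation}\label{eq:MLip}
|\cM(\bm A)-\cM(\bm A')|\le d^{-1/2}\max_r\|A_r-A_r'\|_F\ .
\end{equation}

\medskip\noindent\textit{Reduction to independent blocks:}\\
Split $\{0,\dots,n-1\}$ into consecutive blocks of length $\ell$, the last one
possibly shorter, and put $X_t^\circ=\E[X_t|\cG_{\ell\lfloor t/\ell\rfloor}]$. This
vector depends only on the innovations in the block of $t$, so different blocks of
$X^\circ$ are independent. We have
\[
B_r(X)-B_r(X^\circ)=\sum_{k\ge1}\frac1{\sqrt n}
\sum_{\substack{0\le t<n\\ (t\bmod\ell)<k}}e^{-it\theta_r}Q_{t,k}v_t^*\ .
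\]
The inner sum has at most $2n\min(1,k/\ell)$ terms. Read in decreasing order of $t$,
they are martingale differences for the filtration $\cG_{t-k}$, and their Frobenius
norms $|Q_{t,k}|$ do not depend on $r$. Lemma \ref{lem:max}(a) and the triangle
inequality in $k$ give
\begin{equation}\label{eq:block}
\Big(\E\max_{r\in\cR}\|B_r(X)-B_r(X^\circ)\|_F^2\Big)^{1/2}
\le2\sqrt{e\Lambda d}\;\omega(1/\ell)\ .
\end{equation}
Let $(Y_t,Y_t^\circ)_{0\le t<n}$ be a centered Gaussian family with the same
covariances as $(X_t,X_t^\circ)_{0\le t<n}$, independent of the innovations. The
blocks of $Y^\circ$ are uncorrelated and hence independent. Applying
\eqref{eq:block} to single frequencies yields
\[
\E\|B_r(Y)-B_r(Y^\circ)\|_F^2=\E\|B_r(X)-B_r(X^\circ)\|_F^2\le Cd\,\omega(1/\ell)^2\ .
\]
With \eqref{eq:MLip} and Lemma \ref{lem:max}(b) we obtain
\begin{equation}\label{eq:step1}
\E|\cM(\bm B(X))-\cM(\bm B(X^\circ))|+\E|\cM(\bm B(Y))-\cM(\bm B(Y^\circ))|
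\le C\sqrt\Lambda\,\omega(1/\ell)\ .
\end{equation}

\medskip\noindent\textit{Replacement of the blocks:}\\
The smooth maximum
\[
\Phi(\bm A)\coloneqq\frac1\beta\log\sum_{r\in\cR}\sum_\pm
\exp\big(\pm\beta(\phi_y(A_r)-a_r)\big)
\]
satisfies $0\le\Phi-\cM\le\Lambda/\beta$. Fix a direction $\bm\Delta$ and let
$x=\max_r\|\Delta_r\|_1$. Let $p(s)$ be the family of the $2\#\cR$ numbers
$\pm(\phi_y(A_r+s\Delta_r)-a_r)$, and let $\langle\cdot\rangle$ denote the average
with weights proportional to $e^{\beta p(s)}$. The second and third derivatives of
$s\mapsto\Phi(\bm A+s\bm\Delta)$ are
\begin{gather*}
\langle p''\rangle+\beta\big\langle(p'-\langle p'\rangle)^2\big\rangle\ ,\\
\langle p'''\rangle+3\beta\big\langle(p'-\langle p'\rangle)p''\big\rangle
+\beta^2\big\langle(p'-\langle p'\rangle)^3\big\rangle\ .
\end{gather*}
By Lemma \ref{lem:test} they are bounded by $C\beta x^2/d$ and $C\beta^2x^3/d$
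respectively. Therefore
\begin{equation}\label{eq:Taylor}
\Big|\Phi(\bm A+\bm\Delta)-\Phi(\bm A)-D\Phi(\bm A)[\bm\Delta]
-\tfrac12D^2\Phi(\bm A)[\bm\Delta,\bm\Delta]\Big|\le\frac{C\beta^2}d\chi(x)\ .
\end{equation}
We replace the blocks of $X^\circ$ by those of $Y^\circ$ one at a time. At the step
for a block $I$, let $\bm A$ be the contribution of the other blocks and
$\Delta_r=n^{-1/2}\sum_{t\in I}e^{-it\theta_r}X_t^\circ v_t^*$. The derivative terms
in \eqref{eq:Taylor} are a linear and a quadratic form in the real vector
$(X_t^\circ)_{t\in I}$, with coefficients independent of this vector. Their
expectations do not change when $X^\circ$ is replaced by $Y^\circ$ on $I$. For the
remainder, the properties of $\chi$ and Jensen's inequality give
\[
\E\chi(x)\le\E\chi\Big(\sum_{t\in I}\frac{|X_t^\circ|}{\sqrt n}\Big)
\le\ell^2\sum_{t\in I}\E\chi\Big(\frac{|X_t^\circ|}{\sqrt n}\Big)
\le\ell^2\sum_{t\in I}\E\chi\Big(\frac{|X_t|}{\sqrt n}\Big)\ .
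\]
For the Gaussian block we use
$\E\chi(|Y_t^\circ|/\sqrt n)\le n^{-3/2}\E|Y_t^\circ|^3\le C(d/n)^{3/2}$ instead.
Summing over the blocks,
\begin{equation}\label{eq:step2}
|\E\cM(\bm B(X^\circ))-\E\cM(\bm B(Y^\circ))|
\le\frac\Lambda\beta+C\beta^2\ell^2\big(\cL_n(X)+\sqrt{d/n}\big)\ .
\end{equation}

\medskip\noindent\textit{Freezing the spectral density:}\\
Only the law of $Y$ matters now. Since $F(-\theta)=\overline{F(\theta)}$, the
function $F^{1/2}$ has real Fourier coefficients $\Psi_k$, and we may realize $Y$ as
$Y_t=\sum_{k\in\Z}\Psi_k\xi_{t-k}$. The Powers-St\o rmer inequality \cite{PS} states
that $\|T^{1/2}-T'^{1/2}\|_F^2\le\|T-T'\|_1$ for $T,T'\succeq0$. By Lemma
\ref{lem:dec}, we can thus apply Lemma \ref{lem:freeze} with
$G_\star=F(\theta_r)^{1/2}$ and $w=4\cK\omega$. This gives
$\E\|B_r(Y)-\tilde B_r\|_F^2\le Cd\rho_n$. By \eqref{eq:MLip} and Lemma
\ref{lem:max}(b),
\[
\E\big|\cM(\bm B(Y))-\cM\big((\tilde B_r)_{r\in\cR}\big)\big|\le C\sqrt{\Lambda\rho_n}\ .
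\]
Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves Theorem
\ref{thm:comp}. \qed

\section{The Gaussian model}\label{sec:Gauss}
The discrete Fourier transforms of $\xi$ at the frequencies $\theta_s$,
$0\le s\le n/2$, are independent. They are real standard normal vectors for
$s\in\{0,n/2\}$ and circular complex standard normal vectors otherwise. The
transform at $\theta_{-s}$ is the conjugate of the one at $\theta_s$. Whenever
$\sqrt MB_r(\xi)$ contains such a pair of columns $z,\bar z$, we replace it by
$\sqrt2\Re z,\sqrt2\Im z$. This does not change the Gram matrix. So for every $r$,
including windows that overlap $0$ or $\pi$,
\begin{equation}\label{eq:Wishart}
B_r(\xi)B_r(\xi)^*=\frac1MZZ^*\quad\text{with $Z$ as in Lemma \ref{lem:MP}.}
\end{equation}
From now on let $a_r(y)\coloneqq\int f_y\,d\nu_n(\theta_r)$.

\begin{proposition}[Marchenko-Pastur law for the Gaussian model]\label{prop:Gauss}
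Suppose Assumption \ref{as:causal}, (A1) and (A2) hold, and let $y\in(0,1]$. Then
$\max_{r<n}\E|\phi_y(\tilde B_r)-a_r(y)|\to0$. If $d^2/\log n\to\infty$, then also
$\E\max_{r<n}|\phi_y(\tilde B_r)-a_r(y)|\to0$.
\end{proposition}

\begin{proof}
Take any sequence $r=r(n)$. The measures $\hat\mu_{F(\theta_r)}$ have mean at most
$\cK^2$ and are therefore tight. Every subsequence thus has a further subsequence
along which $d/M\to c$ and $\hat\mu_{F(\theta_r)}\Rightarrow H$. Along it,
$\phi_y(\tilde B_r)\to\int f_y\,d\nu_{c,H}$ in probability by \eqref{eq:Wishart} and
Lemma \ref{lem:MP}, and $a_r(y)$ has the same limit by Lemma \ref{lem:stab}. Since
$0\le\phi_y\le1$, the first claim follows.

For the second claim fix $L>0$, and set all eigenvalues of $F(\theta_r)$ exceeding
$L$ to zero. There are at most $d\cK^2/L$ of them, so $\phi_y(\tilde B_r)$ changes
by at most $2\cK^2/L$. The modified quantity is a $\sqrt{L/(dM)}$-Lipschitz function
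of $(\xi_0,\dots,\xi_{n-1})$, by Lemma \ref{lem:test} and Parseval's identity.
A $\lambda$-Lipschitz function of a standard normal vector is sub-Gaussian with
variance factor $\lambda^2$ (Theorem 5.5 of \cite{BLM}). Hence
\[
\E\max_{r<n}|\phi_y(\tilde B_r)-\E\phi_y(\tilde B_r)|
\le\frac{4\cK^2}L+\sqrt{\frac{2L\log(2n)}{dM}}\ .
\]
Let $n\to\infty$ and then $L\to\infty$, and use the first claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main} by universality}\label{sec:main}

\begin{lemma}[Finitely many test functions]\label{lem:finite}
For every $\varepsilon>0$ there are a finite set $\mathcal Y\subset(0,1]$ and
$\kappa>0$ with the following property. If $\mu,\nu$ are probability measures on
$[0,\infty)$, the mean of $\nu$ is at most $\cK^2$, and
$|\int f_y\,d(\mu-\nu)|\le\kappa$ for all $y\in\mathcal Y$, then
$\dBL(\mu,\nu)\le\varepsilon$.
\end{lemma}

Write $e_r(y)=|\phi_y(B_r(X))-a_r(y)|$. By Lemmas \ref{lem:stab} and \ref{lem:dec},
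the measure $\nu_n(\theta)$ has mean at most $\cK^2$, and rounding $\theta$ to the
nearest Fourier frequency moves it by at most $4\cK\omega(\pi/n)\to0$. By Lemma
\ref{lem:finite}, it therefore suffices to show for each fixed $y$ that
$\max_r\E e_r(y)\to0$ in part (a), and that $\E\max_re_r(y)\to0$ in parts (b) and
(c).

\subsection{Step 1: A single frequency}
Apply Theorem \ref{thm:comp} with $\cR=\{r\}$ and fixed $\beta,\ell$. By Remark
\ref{rem:chi} and Proposition \ref{prop:Gauss},
\[
\limsup_{n\to\infty}\max_{r<n}\E e_r(y)\le C\Big(\frac1\beta+\sup_n\omega(1/\ell)\Big)\ .
\]
Letting $\beta,\ell\to\infty$ proves (a).

\subsection{Step 2: Concentration}
We reveal the innovations in the order $\eta_{n-1},\eta_{n-2},\dots$. This gives the
martingale decomposition
\begin{equation}\label{eq:Doob}
\phi_y(B_r(X))-\E\phi_y(B_r(X))=\sum_{s<n}D_{r,s}\ ,\quad
D_{r,s}=\E\big[\phi_y(B_r(X))-\phi_y(B_r(X^{[s]}))\,\big|\,\cG_s\big]\ .
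\end{equation}
Put $U_s=n^{-1/2}\sum_{t=0}^{n-1}|X_t-X_t^{[s]}|$. By \eqref{eq:B} we have
$\|B_r(X)-B_r(X^{[s]})\|_1\le U_s$ for every $r$, so
$\max_r|D_{r,s}|\le\frac1d\E[U_s|\cG_s]$. With $\delta_k=0$ for $k<0$, Minkowski's
inequality gives
\begin{equation}\label{eq:U}
\sum_{s<n}\E U_s^2\le\frac dn\sum_{s<n}\Big(\sum_{t=0}^{n-1}\delta_{t-s}\Big)^2
\le d\Big(\sum_{k\ge0}\delta_k\Big)^2\ .
\end{equation}
Lemma \ref{lem:max}(a) now yields
\[
\E\max_{r<n}|\phi_y(B_r(X))-\E\phi_y(B_r(X))|^2\le\frac{2e\cK^2\log(4n)}d\ .
\]
Together with Step 1, this proves (b).

\subsection{Step 3: The threshold $\sqrt{\log n}$}
Assume (A4). Part (b) applies along those $n$ with $d>(\log n)^2$, so we may assume
$d\le(\log n)^2$. Since $\chi(x)\le x^{2+\gamma}$, we have
$\cL_n(X)\le\cK(d/n)^{\gamma/2}$. The choice $K=\lceil x^{-1/2}\rceil$ in
\eqref{eq:omega} gives $\omega(x)\le Cx^{\gamma/4}$ for $x\le1$. Apply Theorem
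\ref{thm:comp} with $\cR=\{0,\dots,n-1\}$ and $\beta=\ell=\lceil n^{\gamma/10}\rceil$.
Every error term is then bounded by a negative power of $n$ times a power of
$\log n$. Thus
\begin{equation}\label{eq:twosided}
\E\max_{r<n}e_r(y)-\E\max_{r<n}|\phi_y(\tilde B_r)-a_r(y)|\to0\ ,
\end{equation}
and (c) follows from Proposition \ref{prop:Gauss}.

For (d), suppose that $dM\le A\log n$ along a subsequence, for some constant $A$.
Then \eqref{eq:twosided} holds along it. Choose $\sigma\in(0,1)$ so close to one
that $(\sigma(2-\sigma))^A\ge e^{-1/4}$. Consider the pairs $(c,H)$ such that
$c\in[\cK^{-1},\cK]$ and $H$ is supported in $[\cK^{-1},\infty)$ with mean at most
$\cK^2$. They form a compact set. By Lemma \ref{lem:stab}, the function
$\int(f_\sigma-f_1)\,d\nu_{c,H}$ is continuous and positive on this set. Hence there
is a $\kappa>0$ with $a_r(\sigma)\ge a_r(1)+2\kappa$ for all $n$ and $r$.

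For large $n$ we can choose at least $\sqrt n$ indices $r$ whose windows
$\{r-m,\dots,r+m\}$ are disjoint subsets of $(0,n/2)$. The corresponding matrices
$\sqrt MB_r(\xi)$ are independent. Each has the law $\mathsf P$ of a $(d\times M)$
matrix $Z$ with i.i.d.\ circular complex standard normal entries. Let $\mathsf Q$ be
the law of $\sqrt\sigma Z$, and let
\[
\mathcal E_r=\big\{Z\in\C^{d\times M}:\
\phi_1\big(F(\theta_r)^{1/2}Z/\sqrt M\big)\ge a_r(1)+\kappa\big\}\ .
\]
Since $\phi_1(\sqrt\sigma\,\cdot)=\phi_\sigma$, the first claim of Proposition
\ref{prop:Gauss} gives $\mathsf Q(\mathcal E_r)\ge\frac12$ for all chosen $r$ once $n$
is large. A Gaussian integral shows that
$\int(d\mathsf Q/d\mathsf P)^2\,d\mathsf P=(\sigma(2-\sigma))^{-dM}\le n^{1/4}$. By
the Cauchy-Schwarz inequality, $\mathsf P(\mathcal E_r)\ge\frac14n^{-1/4}$.

Consequently, with probability tending to one,
$\phi_1(\tilde B_r)\ge a_r(1)+\kappa$ for at least one chosen $r$. By
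\eqref{eq:twosided}, $\liminf\E\max_re_r(1)\ge\kappa$ along the subsequence. On
$[0,\infty)$ the function $f_1$ is $1$-Lipschitz and bounded by one, so
$e_r(1)\le\cD_n(\theta_r)$. Hence \eqref{eq:uniform} fails. This completes the proof
of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:linear}}
Here $\delta_k\le\sqrt2\|\Psi_k\|$, so (A2) holds with the constant $\sqrt2\cK$.
Also $F=GG^*$ for $G(\theta)=\sum_k\Psi_ke^{-ik\theta}$. The implication from (ii)
to (iii) is trivial.

\subsection{Sufficiency of the Lindeberg condition}
Assume (i). We first check (A3) for $X$. Write $X_t=X_t'+X_t''$ with
$X_t'=\sum_{k\le t}\Psi_k\eta_{t-k}$. Convexity gives
\[
\chi\big(|X_t'|/\sqrt n\big)\le\cK^2\sum_{k\le t}\|\Psi_k\|\,
\chi\big(|\eta_{t-k}|/\sqrt n\big)\ ,
\]
and $\sum_{t\ge0}\E|X_t''|^2\le d\sum_kk\|\Psi_k\|^2\le d\cK^2$. Using
$\chi(a+b)\le4\chi(a)+4b^2$, we get
$\cL_n(X)\le4\cK^3\cL_n(\eta)+4\cK^2/n\to0$. So Step 1 of Section \ref{sec:main}
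applies. By Lemma \ref{lem:finite} and the Borel-Cantelli lemma, it remains to show
for all $x>0$ and $y\in(0,1]$ that
\begin{equation}\label{eq:BC}
\sum_n\bP\Big(\max_{r<n}\Big|\sum_{s<n}D_{r,s}\Big|\ge x\Big)<\infty\ ,
\end{equation}
with $D_{r,s}$ as in \eqref{eq:Doob}.

In the sum \eqref{eq:B} for $B_r(X)-B_r(X^{[s]})$, write $v_t=v_s+(v_t-v_s)$. The
first part is a matrix of rank at most one and nuclear norm at most $U_s$. Since
$|v_t-v_s|\le2\pi|t-s|m/n$, the second part has nuclear norm at most
\[
U_s'\coloneqq\frac{2\pi m}{n^{3/2}}\sum_{t=0}^{n-1}|t-s|\,|X_t-X_t^{[s]}|\ .
\]
For $t\ge s$ we have $X_t-X_t^{[s]}=\Psi_{t-s}(\eta_s-\eta_s')$, so $U_s$ and $U_s'$
depend only on $(\eta_s,\eta_s')$. Lemma \ref{lem:test} gives
$|D_{r,s}|\le(V_s+V_s')/d$ for all $r$, where
\[
V_s=\E[\min(2,U_s)\,|\,\eta_s]\ ,\qquad V_s'=\E[U_s'\,|\,\eta_s]\ .
\]
Lemma \ref{lem:max}(c) therefore applies for every $r$ with the same variable
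\[
\mathcal V=\frac2{d^2}\sum_{s<n}\big(V_s^2+V_s'^2+\E V_s^2+\E V_s'^2\big)\ .
\]
By \eqref{eq:U}, $\sum_s\E V_s^2\le2d\cK^2$. The same calculation with $k\delta_k$ in
place of $\delta_k$ gives $\sum_s\E V_s'^2\le Cd\,m^2/n^2$. The variables $V_s^2/4$
are independent and lie in $[0,1]$, where $e^u\le1+2u$. So
$\E\exp(\sum_sV_s^2/4)\le e^{d\cK^2}$, and
\[
\bP\Big(\sum_sV_s^2>4(\cK^2+1)d\Big)\le e^{-d}\ .
\]
Put $v=x^2/(6\log n)$. Since $d/\log n\to\infty$, we have $vd\to\infty$. For large
$n$, Markov's inequality for $\sum_sV_s'^2$ thus gives
\[
\bP(\mathcal V>v)\le e^{-d}+\frac{Cm^2}{v\,d\,n^2}
\le e^{-d}+\frac C{x^2\,n(\log n)^2}\ .
\]
The probability in \eqref{eq:BC} is at most
$\bP(\mathcal V>v)+2ne^{-x^2/(2v)}=\bP(\mathcal V>v)+2n^{-2}$, which is summable.
This proves (ii).

\subsection{Necessity of the Lindeberg condition}
We use the functional $\psi(A)=\log\det(\Id_d+AA^*)$. For this functional, the error
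in a Lindeberg replacement has a sign, up to negligible terms. Let
$h(x)=x-\log(1+x)$, which is convex and increasing on $[0,\infty)$ with $h(0)=0$.

\begin{lemma}[Loss of log-determinant]\label{lem:logdet}
Let $d\le n$, $A\in\C^{d\times M}$, and let $v\in\C^M$ be a unit vector. Let
$u,\tilde u$ be centered random vectors in $\C^d$ with
$\E[uu^*]=\E[\tilde u\tilde u^*]\preceq\frac{\cK^2}n\Id_d$, where
$(\Re\tilde u,\Im\tilde u)$ is Gaussian. Then
\[
\E\psi(A+\tilde uv^*)-\E\psi(A+uv^*)\ge
\E h\bigg(\frac{|u|^2}{(1+|A^*u|^2/|u|^2)(1+|Av|^2)}\bigg)
-C\Big(\frac{\sqrt d}n+\frac{d^2}{n^2}\Big)\ ,
\]
where the argument of $h$ is zero if $u=0$.
\end{lemma}

Assume (iii) and $F(\theta_\star)\succeq\cK^{-1}\Id_d$. It suffices to prove (i)
along subsequences on which $d/M\to c$ and $\hat\mu_{F(\theta_\star)}\Rightarrow H$.
Let $G_\star=G(\theta_\star)$, and let $\theta_r$ be the Fourier frequency nearest to
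$\theta_\star$. Lemma \ref{lem:freeze} with $w(u)=\cK^2\min(2,u+\pi/n)^2$ gives
$\E\|B_r(X)-G_\star B_r(\eta)\|_F^2=o(d)$.

By (iii), Lemma \ref{lem:stab} and \eqref{eq:Lidskii}, the ESD of the Gram matrix of
$G_\star B_r(\eta)$ converges to $\nu_{c,H}$ in probability. The same holds for
$G_\star B_r(\xi)$, by \eqref{eq:Wishart} and Lemma \ref{lem:MP} with
$T=G_\star^*G_\star$. Both expected ESDs have mean at most $\cK^2$, so $\log(1+x)$ is
uniformly integrable with respect to them. Hence
\begin{equation}\label{eq:samepsi}
\E\psi(G_\star B_r(\xi))-\E\psi(G_\star B_r(\eta))=o(d)\ .
\end{equation}

Take $\xi$ independent of $\eta$ and put
\[
u_t=\frac{e^{-it\theta_r}}{\sqrt n}G_\star\eta_t\ ,\quad
\tilde u_t=\frac{e^{-it\theta_r}}{\sqrt n}G_\star\xi_t\ ,\quad
A_t=\sum_{0\le s<t}u_sv_s^*+\sum_{t<s<n}\tilde u_sv_s^*\ .
\]
The matrix $A_t$ is independent of $(u_t,\tilde u_t)$. It satisfies
$\E[A_tA_t^*]\preceq\cK^2\Id_d$ and
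\[
\E|A_tv_t|^2\le\frac{d\cK^2}n\sum_{s=0}^{n-1}|v_s^*v_t|^2=\frac{d\cK^2}M\le\cK^3\ .
\]
Moreover $|u_t|^2\ge|\eta_t|^2/(\cK n)$. Consider Lemma \ref{lem:logdet} for
$(A_t,u_t,\tilde u_t,v_t)$. By Markov's inequality, conditionally on $\eta_t$, the
argument of $h$ is at least $\kappa|\eta_t|^2/n$ with probability at least
$\frac12$, where $\kappa>0$ depends only on $\cK$. We apply the lemma conditionally
on $A_t$ and sum over $t$. The left sides telescope to the left side of
\eqref{eq:samepsi}, so
\[
\frac12\sum_{t=0}^{n-1}\E h\Big(\frac{\kappa|\eta_t|^2}n\Big)
\le o(d)+C\Big(\sqrt d+\frac{d^2}n\Big)=o(d)\ .
\]
Finally, $h(\kappa x^2)\ge\varepsilon^{-2}h(\kappa\varepsilon^2)\,x^2$ for
$x\ge\varepsilon$ by convexity. This gives (i) and completes the proof of Theorem
\ref{thm:linear}. \qed

\section{Proof of Corollary \ref{cor:long}}
Let $b_K^2=\sup_n\sum_{k\ge K}\delta_k^2$ and
$X_t^K=\E[X_t|\cG_{t-K+1}]=\sum_{k<K}Q_{t,k}$. This process is stationary. By
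Jensen's inequality, its dependence coefficients are at most $\delta_k\ind_{k<K}$
and $\cL_n(X^K)\le\cL_n(X)$. For fixed $K$, Theorem \ref{thm:main}(a) therefore
applies to $X^K$. We mark the associated objects with a superscript $K$.

The series $\Gamma(\theta)=\sum_{k\ge0}e^{-ik\theta}Q_{k,k}$ converges in
$L^2(d\theta\otimes\bP)$. By Lemma \ref{lem:dec} and stationarity,
$F=\E[\Gamma\Gamma^*]$ is the spectral density of $X$. Restricting the series to
$k<K$ gives $F^K$ in the same way. The identity of Parseval, the Cauchy-Schwarz
inequality and Lemma \ref{lem:stab} yield
\[
\frac1{2\pi}\int_0^{2\pi}\dBL(\nu_n(\theta),\nu_n^K(\theta))\,d\theta
\le\frac1{2\pi d}\int_0^{2\pi}\|F(\theta)-F^K(\theta)\|_1\,d\theta\le2\cK b_K\ .
\]
For every sequence $x$ one has $\sum_{r<n}\|B_r(x)\|_F^2=\sum_{t<n}|x_t|^2$. Since
$\E|X_t-X_t^K|^2\le db_K^2$, it follows from \eqref{eq:Lidskii} that
\[
\frac1{2\pi}\int_0^{2\pi}\E\,\dBL(\hat\mu_{S(\theta)},\hat\mu_{S^K(\theta)})\,d\theta
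\le2\cK b_K\ .
\]
Thus $\limsup_n\frac1{2\pi}\int_0^{2\pi}\E[\cD_n(\theta)]\,d\theta\le4\cK b_K$, and we
let $K\to\infty$. \qed

\appendix
\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{lem:stab}}
Let $(c_j,H_j)\to(c,H)$. By Lemma \ref{lem:MP}, we can choose for each $j$ a model
of dimension at least $j$ whose pair $(d/M,\hat\mu_T)$ is within $1/j$ of
$(c_j,H_j)$, and whose ESD has expected distance at most $1/j$ from
$\nu_{c_j,H_j}$. Applying the same lemma to this sequence of models gives
$\nu_{c_j,H_j}\Rightarrow\nu_{c,H}$. If $\cs(z)=-1/z$, the defining equation says
that $H$ has Stieltjes transform $-1/z$. So $\nu_{c,H}$ is the Dirac mass at zero
only if $H$ is.

The expected ESD of $\frac1MT^{1/2}ZZ^*T^{1/2}$ has mean $\frac1d\tr T$. This matrix
has the same nonzero eigenvalues as $\frac1MZ^*TZ$. By Lidskii's inequality, the
expected distance between the ESDs belonging to $T$ and $T'$ is at most
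$\frac1{dM}\E\|Z^*(T-T')Z\|_1\le\frac1d\|T-T'\|_1$. Now replace $T,T'$ by
$T\otimes\Id_N,T'\otimes\Id_N$, take $M=\lceil dN/c\rceil$ and let $N\to\infty$.
Lemma \ref{lem:MP} and Fatou's lemma give both bounds. \qed

\subsection{Proof of Lemma \ref{lem:test}}
Let $\mathcal H(A)=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ and
$R(A)=(\Id-i\sqrt y\,\mathcal H(A))^{-1}$. Then $\|R(A)\|\le1$. The nonzero
eigenvalues of $\mathcal H(A)$ are the nonzero singular values of $A$ with both
signs, so $\tr R(A)=2d\phi_y(A)+M-d$. The $k$-th derivative of $R=R(A+s\Delta)$ is
$k!\,(i\sqrt y)^k(R\mathcal H(\Delta))^kR$. Its trace is bounded by
$k!\,\|\mathcal H(\Delta)\|_1\|\mathcal H(\Delta)\|^{k-1}\le2\,k!\,\|\Delta\|_1^k$.
By the resolvent identity, $R(A+\Delta)-R(A)$ has rank at most
$2\operatorname{rank}\Delta$. Its norm is at most $2$, which gives the second bound.
\qed

\subsection{Proof of Lemma \ref{lem:max}}
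a) Let $q=2\Lambda\ge2$ and $N(x)=(\sum_r|x_r|^q)^{2/q}$. Then
$\max_r|x_r|^2\le N(x)\le e\max_r|x_r|^2$. For $x\neq0$, the concavity of
$u\mapsto u^{2/q}$ and H\"older's inequality give
\[
D^2N(x)[z,z]\le2(q-1)\Big(\sum_r|x_r|^q\Big)^{2/q-1}\sum_r|x_r|^{q-2}|z_r|^2
\le2(q-1)N(z)\ .
\]
Hence $N(x+z)\le N(x)+DN(x)[z]+(q-1)N(z)$ for all $x,z$. Apply this to successive
partial sums. The linear terms have mean zero, and the claim follows.

b) Let $\sigma^2=\max_r\E|N_r|^2$. Diagonalizing the covariance and using convexity
gives $\E\exp(|N_r|^2/4\sigma^2)\le\sqrt2$. By Jensen's inequality,
$\E\max_r|N_r|^2\le4\sigma^2\Lambda$.

c) We have $e^{u-u^2/2}\le1+u+u^2/2$ for all real $u$. For each $\lambda\in\R$, the
partial products of the factors
$\exp(\lambda D_j-\frac{\lambda^2}2(D_j^2+\E[D_j^2|\mathcal F_{j-1}]))$ thus form a
supermartingale. By Fatou's lemma,
$\E\exp(\lambda\sum_jD_j-\frac{\lambda^2}2\mathcal V)\le1$. Use Markov's inequality
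with $\lambda=\pm x/v$. \qed

\subsection{Proof of Lemma \ref{lem:dec}}
We have $\E[X_t|\cG_{t+1}]=0$, and $\E[X_t|\cG_s]\to X_t$ in $L^2$ as $s\to-\infty$.
This gives the expansion. The bound on $Q_{t,k}$ follows from
$Q_{t,k}=\E[X_t-X_t^{[t-k]}|\cG_{t-k}]$. The entries of $Q_{t,k}$ and $Q_{t',k'}$ are
uncorrelated unless $t-k=t'-k'$. This gives the covariance formula, the bound on
$\E|X_t|^2$, and $\|\E[X_0X_\tau^\top]\|_1\le d\sum_k\delta_k\delta_{k+|\tau|}$.
Summing over $\tau$ yields $\tr F(\theta)\le d\cK^2$. For $x=|\theta-\theta'|$ we get
\[
\|F(\theta)-F(\theta')\|_1\le2d\sum_{k,k'}\delta_k\delta_{k'}\min(1,|k-k'|x)
\le4d\cK\sum_k\delta_k\min(1,kx)\le4d\cK\omega(x)\ .\qed
\]

\subsection{Proof of Lemma \ref{lem:freeze}}
The process $Y_t-G_\star\zeta_t$ has the transfer function $G-G_\star$. By Parseval's
identity, column $j$ of $\sqrt M(B_r(Y)-G_\star B_r(\zeta))$ has second moment
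\[
\frac1{2\pi}\int_{-\pi}^\pi\|G(\theta_{r+j}+u)-G_\star\|_F^2\,K_n(u)\,du\ ,\qquad
K_n(u)=\frac1n\Big|\sum_{t=0}^{n-1}e^{itu}\Big|^2\ .
\]
The measure $K_n(u)\,du/2\pi$ has total mass one. Since $K_n(u)\le\pi^2/(nu^2)$, it
gives mass at most $\pi/\sqrt n$ to $\{|u|>n^{-1/2}\}$. Use $|\theta_j|\le2\pi m/n$
and average over $j$. \qed

\subsection{Proof of Lemma \ref{lem:finite}}
Otherwise there are $\mu_j,\nu_j$ with $\dBL(\mu_j,\nu_j)>\varepsilon$, with the
mean of $\nu_j$ at most $\cK^2$, and with $\int f_y\,d(\mu_j-\nu_j)\to0$ for all
rational $y\in(0,1]$. Along a subsequence, $\nu_j$ converges weakly to a probability
measure $\nu$, and $\mu_j$ converges vaguely to a measure $\mu$. As $f_y$ vanishes at
infinity, the Stieltjes transforms of $\mu$ and $\nu$ agree at the points $-1/y$. By
analyticity $\mu=\nu$. So $\mu_j\Rightarrow\nu$ as well, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:logdet}}
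Let $P=(\Id_d+AA^*)^{-1}$ and $P'=(\Id_M+A^*A)^{-1}=\Id_M-A^*PA$. Put
\[
q=u^*PAv\ ,\qquad b=(u^*Pu)(v^*P'v)\ ,
\]
and define $\tilde q,\tilde b$ in the same way from $\tilde u$. With the
$(d\times2)$ matrix $W=[u,Av]$ we have
$(A+uv^*)(A+uv^*)^*=AA^*+W\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)W^*$.
Sylvester's determinant identity gives
\begin{equation}\label{eq:det}
e^{\psi(A+uv^*)-\psi(A)}
=\det\Big(\Id_2+\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)W^*PW\Big)
=|1+q|^2+b\ .
\end{equation}
Since $\|PA\|\le\frac12$, we have $|q|\le|u|/2$ and $0\le b\le|u|^2$, as well as
\[
\E q=0\ ,\qquad\E|q|^2\le C/n\ ,\qquad\E b=\E\tilde b\le Cd/n\ .
\]
The same bounds hold for $\tilde q$ and $\tilde b$.

\medskip\noindent\textit{Upper bound for $u$:}\\
By concavity of the logarithm and $b/(1+b)\le\sqrt b$,
\[
\log(|1+q|^2+b)\le\log(1+b)+\frac{2\Re q+|q|^2}{1+b}
\le b-h(b)+2\Re q+2|q|\sqrt b+|q|^2\ .
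\]
Taking expectations and using the Cauchy-Schwarz inequality,
\[
\E\psi(A+uv^*)-\psi(A)\le\E b-\E h(b)+C\sqrt d/n\ .
\]

\medskip\noindent\textit{Lower bound for $\tilde u$:}\\
Let $x=2\Re\tilde q+|\tilde q|^2+\tilde b$, so that
$\psi(A+\tilde uv^*)-\psi(A)=\log(1+x)\ge x-x^2/(1+x)$. Applying \eqref{eq:det} to
the matrix $A+\tilde uv^*$ and the vector $-\tilde u$ shows that
\[
(1+x)^{-1}\le(1+|\tilde u|/2)^2+|\tilde u|^2\le2+2|\tilde u|^2\ .
\]
Also $x^2\le C(|\tilde q|^2+|\tilde u|^4)$ and $\E x\ge\E b$. Centered Gaussian
vectors satisfy $\E|N|^{2k}\le(2k-1)!!\,(\E|N|^2)^k$. With the Cauchy-Schwarz
inequality and $d\le n$, we obtain
\[
\E\psi(A+\tilde uv^*)-\psi(A)\ge\E b-C\Big(\frac1n+\frac{d^2}{n^2}\Big)\ .
\]

Subtract the two bounds. For unit vectors $z$ and $T\succ0$, Jensen's inequality
gives $z^*T^{-1}z\ge1/(z^*Tz)$. Applied to $P$ and $P'$, this shows that $b$ is at
least the argument of $h$ in the lemma. Since $h$ is increasing, the proof is
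complete. \qed

\end{document}
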